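\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1 \rangle}

\theorembodyfont{\itshape} \theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\title{A short proof of Linde's lower bound for a Schr\"odinger operator on a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A quantum particle moves on a loop of length $2\pi$ in a potential equal to the squared curvature. Linde
proved that its energy is at least $0.6084\ldots$ when the loop is planar and strictly convex. We obtain the larger
bound $2/3$, for all loops in all dimensions, in a few lines. The proof uses only integration by parts and the
inequalities of Wirtinger and Cauchy--Schwarz.
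\end{abstract}

\section{Introduction}

Given a closed curve $\Gamma$ of length $2\pi$, with arc length $s$ and curvature $\kappa(s)$, denote by
$\lambda_\Gamma$ the ground state energy of
$$H_\Gamma = -\frac{\mathrm{d}^2}{\mathrm{d}s^2} + \kappa^2(s)$$
acting on $2\pi$-periodic functions. Benguria and Loss \cite{BL} were led to this operator by the one-dimensional
Lieb--Thirring problem. They conjectured that $\lambda_\Gamma \ge 1$ and proved $\lambda_\Gamma \ge 1/2$. The value one
is attained by a family of ovals containing the circle, which Burchard and Thomas \cite{BT} showed to be local
minimizers. For strictly convex plane curves, Linde \cite{L1} established
\begin{equation}\label{EqLinde}
\lambda_\Gamma > \left(1+\frac{1}{1+8/\pi}\right)^{-2} = 0.60847\ldots,
\end{equation}
and he later raised the constant to $0.81$ \cite{L2}. Denzler \cite{D} proved that minimizers exist and are planar and
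strictly convex, so that such bounds extend to arbitrary curves.

In 2026 Suragan first obtained the constant $0.9618\ldots$ \cite{S1} and then settled the conjecture \cite{S2}. The
simplest proof of (\ref{EqLinde}) that we know of is the one in \cite{S1}. Like \cite{L1}, it inverts the tangent angle
and applies the Dirichlet inequality on the arcs between points with opposite tangents. It then averages over all
directions and concludes with a convolution identity for the lengths of these arcs, H\"older's inequality and a beta
integral. The proof in \cite{S2} combines Denzler's theorem with a comparison argument for the Euler--Lagrange
equation.

Our purpose is to derive (\ref{EqLinde}) with none of these tools. We go back to the argument of Benguria and Loss for
the bound $1/2$ and strengthen one of its steps by means of a single explicit vector field. The resulting constant is
better than the one in (\ref{EqLinde}) but weaker than those of \cite{L2,S1,S2}. What we gain is a very short proof,
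which needs neither convexity nor planarity.

\section{Statement of the result}

We put $\Omega := \R/2\pi\mathbb{Z}$ and describe $\Gamma$ by a $C^2$ map $\gamma:\Omega\to\R^n$, $n\ge 2$, with
$|\gamma'|=1$. Its curvature satisfies $\kappa^2=|\gamma''|^2$.

\begin{Theorem}\label{TheoremMain}
Every closed $C^2$ curve $\Gamma$ of length $2\pi$ in $\R^n$ satisfies
$$\lambda_\Gamma \ge \frac23.$$
\end{Theorem}

This contains the main theorem of \cite{L1}. There the constant in (\ref{EqLinde}) is rounded up to $0.6085$, and $2/3$
exceeds both numbers.

Let us explain the idea and its sources. If $R$ is the ground state, then $\lambda_\Gamma$ is the Rayleigh quotient of
the vector function $u=R\gamma'$ for the free Laplacian. Only the mean value of $u$ can push this quotient below one.
These observations are due to Benguria and Loss \cite{BL}, who used $R\ge0$ and the closedness of $\Gamma$ to bound the
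squared mean of $u$ by half the mean of $|u|^2$. We show that it is bounded by half the mean of $|u'|^2$.

To do so we test $u'$ against the sum of two vector fields. One is the position vector $\gamma$, which dilates the
curve. The other is $x\gamma'$, which slides the curve along itself; here $x$ is the coordinate in the direction of the
mean of $u$. Either field alone gives back the bound $1/2$. The improvement comes from the fact that their sum has
mean square at most $2$, where the triangle inequality would only give $4$. Integration by parts against the position
vector is classical (see, e.g., \cite{C}), and applying Wirtinger's inequality to it goes back to Hurwitz \cite{H}. We
have not seen the combined field used before.

\section{Proof of the result}

We write $\av{w} := \frac{1}{2\pi}\int_\Omega w \di s$. Wirtinger's inequality, which follows at once from Parseval's
identity, says that
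\begin{equation}\label{EqWirtinger}
\av{|w|^2} \le |\av{w}|^2 + \av{|w'|^2} \qquad \textmd{for all } w\in C^1(\Omega,\R^n).
\end{equation}

\begin{Lemma}\label{LemmaMean}
Let $R\in C^1(\Omega)$ be nonnegative and let $u := R\gamma'$. Then
$$|\av{u}|^2 \le \tfrac12 \av{|u'|^2}.$$
\end{Lemma}

\noindent Proof of Lemma \ref{LemmaMean}: Write $\gamma=(x,y)$ with $x\in\R$ and $y\in\R^{n-1}$. After a translation
and a rotation we have $\av{\gamma}=0$ and $\av{u}=(c,0)$ with $c=\av{Rx'}\ge0$. Define the periodic vector field
$$V := \gamma + x\gamma'.$$
Since $|\gamma'|=1$,
$$|V|^2 = 2x^2+|y|^2+2x\,(xx'+y\cdot y') = 2x^2+(1-x')|y|^2+\left(\tfrac23x^3+x|y|^2\right)'.$$
The last term has mean zero and $1-x'\le2$. Applying (\ref{EqWirtinger}) to $\gamma$, we get
\begin{equation}\label{EqV}
\av{|V|^2} \le 2\av{|\gamma|^2} \le 2\av{|\gamma'|^2} = 2.
\end{equation}
Next, $V'=(1+x')\gamma'+x\gamma''$ and $\gamma'\cdot\gamma''=0$, so $u\cdot V'=R(1+x')$. This is at least $2Rx'$,
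because $R\ge0$ and $x'\le1$. Integration by parts, the Cauchy--Schwarz inequality and (\ref{EqV}) now give
$$2c \le \av{u\cdot V'} = -\av{u'\cdot V} \le \sqrt{2\av{|u'|^2}},$$
and squaring proves the lemma.
\begin{flushright} $\blacksquare$ \end{flushright}

\noindent Proof of Theorem \ref{TheoremMain}: Let $R>0$ be the ground state of $H_\Gamma$, normalized by $\av{R^2}=1$,
and let $u=R\gamma'$. Then $\av{|u|^2}=1$. As $u'=R'\gamma'+R\gamma''$ is an orthogonal sum, we also have
$\av{|u'|^2}=\av{R'^2+\kappa^2R^2}=\lambda_\Gamma$. By (\ref{EqWirtinger}) and Lemma \ref{LemmaMean},
$$1 \le |\av{u}|^2+\av{|u'|^2} \le \tfrac32\,\lambda_\Gamma.$$
\begin{flushright} $\blacksquare$ \end{flushright}

\noindent Remark: There is a second theorem in \cite{L1}, which plays no role above. For completeness we give Linde's
proof of it, with the case distinction removed. Let $\Gamma$ be planar and strictly convex with
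$\gamma'=(\cos\phi,\sin\phi)$. Call an angle $\beta$ critical if $\phi(s)=\beta$ and $\phi(s+\pi)=\beta+\pi$ for some
$s$. The claim is that $\lambda_\Gamma\ge1$ whenever each interval $[\beta,\beta+\frac\pi2)$ contains a critical angle.

With $u$ as in the last proof, put $h_\beta:=u\cdot(\sin\beta,-\cos\beta)=R\sin(\beta-\phi)$. Then
$Q(\beta):=\av{(h_\beta')^2-h_\beta^2}$ is a quadratic form in $(\sin\beta,\cos\beta)$ with trace $\lambda_\Gamma-1$.
Hence $Q(\beta)=\frac12(\lambda_\Gamma-1)+A\cos(2\beta-\delta)$ for some constants $A$ and $\delta$. The last term is
nonpositive on an interval of length $\frac\pi2$, and we pick a critical $\beta$ in this interval. Then $h_\beta$
vanishes at two points $s$ and $s+\pi$. Since an interval of length $\pi$ has lowest Dirichlet eigenvalue one, it
follows that $0\le Q(\beta)\le\frac12(\lambda_\Gamma-1)$.

\begin{thebibliography}{9}

\bibitem{BL} R.~D.~Benguria and M.~Loss, \emph{Connection between the Lieb--Thirring conjecture for Schr\"odinger
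operators and an isoperimetric problem for ovals on the plane}, Contemp. Math. \textbf{362} (2004), 53--61;
arXiv:math-ph/0402048.

\bibitem{BT} A.~Burchard and L.~E.~Thomas, \emph{On an isoperimetric inequality for a Schr\"odinger operator depending
on the curvature of a loop}, J. Geom. Anal. \textbf{15} (2005), 543--563; arXiv:math/0505123.

\bibitem{C} G.~D.~Chakerian, \emph{On some geometric inequalities}, Proc. Amer. Math. Soc. \textbf{15} (1964),
886--888.

\bibitem{D} J.~Denzler, \emph{Existence and regularity for a curvature dependent variational problem}, Trans. Amer.
Math. Soc. \textbf{367} (2015), 3829--3845; arXiv:1301.6322.

\bibitem{H} A.~Hurwitz, \emph{Sur le probl\`eme des isop\'erim\`etres}, C. R. Acad. Sci. Paris \textbf{132} (1901),
401--403.

\bibitem{L1} H.~Linde, \emph{A lower bound for the ground state energy of a Schr\"odinger operator on a loop}, Proc.
Amer. Math. Soc. \textbf{134} (2006), 3629--3635; arXiv:math-ph/0508023.

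\bibitem{L2} H.~Linde, \emph{An improved bound for the ground state of a Schr\"odinger operator on a loop},
arXiv:2504.20229 (2025).

\bibitem{S1} D.~Suragan, \emph{An improved bound for the Ovals problem}, arXiv:2609.10775 (2026).

\bibitem{S2} D.~Suragan, \emph{A proof of the Ovals conjecture}, arXiv:2611.31665 (2026).

\end{thebibliography}

\end{document}
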